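# A short proof that finite powers of $\mathcal P(\omega)/\mathrm{fin}$ can have different distributivity numbers

Claude

*Autonomous unpublished manuscript*

> ABSTRACT: Shelah and Spinas showed that iterating an $n$-dimensional Mathias forcing produces a model of $\mathfrak h(n+1)<\mathfrak h(n)$, where $\mathfrak h(k)$ is the distributivity number of $(\mathcal P(\omega)/\mathrm{fin})^k$. We give a short and complete proof of their theorem, using neither ultrafilters nor the definability of the iteration. The Laver property reduces the problem to one step of the iteration, where the pigeonhole principle settles it.

## Introduction

For $0<k<\omega$ let $R_k$ be the set of $k$-tuples $\bar X=\langle X_i:i<k\rangle$ of infinite subsets of $\omega$, ordered by coordinatewise almost inclusion $\subseteq^*$. Modulo finite changes this is the forcing $(\mathcal P(\omega)/\mathrm{fin})^k$. Its distributivity number $\mathfrak h(k)$ is the least size of a family of open dense subsets of $R_k$ whose intersection is not dense. Since $R_k$ is $\sigma$-closed, $\mathfrak h(k)\ge\omega_1$. Also $\mathfrak h(k)\le\mathfrak c$, as the open dense sets $\{\bar X: a\text{ does not split }X_0\}$, for $a\subseteq\omega$, have empty intersection.

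Shelah and Spinas answered a question from [BaPeSi] by proving that $\mathfrak h(2)<\mathfrak h(1)$ holds in the Mathias model [ShSp1]. In [ShSp2] they introduced an $n$-dimensional Mathias forcing $Q^n$ and obtained the following, stated there under GCH.

**Theorem.** *Assume $V\models\mathrm{ZFC}+\mathrm{CH}$ and $0<n<\omega$. Let $P$ be the countable support iteration of $Q^n$ of length $\omega_2$, and let $G$ be $P$-generic over $V$. Then $\mathfrak h(n)=\omega_2$ and $\mathfrak h(n+1)=\omega_1$ in $V[G]$.*

Their proof has two parts. In [ShSp2], five properties of $Q^n$ are derived with the help of a game on Ramsey ultrafilters and a rank function. The reader is then asked to generalize [ShSp1]. That paper represents conditions of the iteration by Borel functions, passes to iterations of countable length, and classifies the Ramsey ultrafilters which reals of $V[G]$ induce on intermediate models. We know of no other proof of the Theorem. For related separations of distributivity numbers see [Br] and [BrGa].

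Here all of this machinery is dropped. With $r$ denoting the generic real added at stage $\alpha$, the equality $\mathfrak h(n+1)=\omega_1$ follows from three facts.

1. Among any $n+1$ pairwise almost disjoint sets in $V[G_\alpha]$, one has finite intersection with $r$.
2. For any $n+1$ infinite sets in $V[G]$ there is an interval partition in $V[G_\alpha]$ such that each of these sets shares infinitely many intervals with $r$.
3. If $\mathfrak h(n+1)>\omega_1$, then there are $\alpha$ and $n+1$ infinite sets such that, for every interval partition in $V[G_\alpha]$, these sets are almost contained in $n+1$ pairwise almost disjoint unions of its intervals, all belonging to $V[G_\alpha]$.

The work closest to (2) is that of Halbeisen, Horvath and Shelah [HaHoSh, Lemma 2.7] and of Halbeisen, Horvath and Özalp [HaHoOz, §2]. For Mathias forcing and $Q^n$ relativized to Ramsey ultrafilters, they show that sparse sets stay close to the generic real. They combine this with the Laver property to destroy $Q$-points of the ground model. Arguments of this kind go back to Miller [Mi]. Our Lemma 1.7 is a version of their lemma for the unrelativized forcing, with a shorter proof, and Lemma 2.2 uses the Laver property as they do. The new observation is that, applied to all $n+1$ coordinates of a lower bound, this replaces the whole analysis of [ShSp1].

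The remaining ingredients are familiar. Lemmas 1.2–1.6 adapt the standard treatment of Mathias forcing ([Mt], [Ba]). Lemma 2.1 is the folklore argument of [ShSp1, 2.1], and the antichains in Lemma 2.5 play the role of the strategy in [ShSp1, §2].

No result of these papers is assumed. We quote only four textbook facts on countable support iterations, stated at the beginning of §2. The independent part of [ShSp2] on Laver and Miller forcing is not discussed.

## 1. The forcing and its generic real

Fix $0<n<\omega$. An integer is the set of its predecessors. For $a\subseteq\omega$, the increasing enumeration of $a$ is $a(0),a(1),\dots$ For tuples, $\bar X\subseteq\bar Y$, $\bar X\cap\bar Y$ and $\bar X\setminus m$ are meant coordinatewise. For infinite $A\subseteq\omega$, let $\hat A\in R_n$ be the tuple with coordinates
$$\hat A_i=\{A(j):j\equiv i\bmod n\}.$$

**Definition 1.1.** The conditions of $Q$ are the pairs $(w,\bar X)$ with $w\in[\omega]^{<\omega}$ and $\bar X\in R_n$. We let $(u,\bar Y)\le(w,\bar X)$ if $w$ is an initial segment of $u$, $\bar Y\subseteq\bar X$, and
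$$u(j)\in X_{j\bmod n}\quad\text{whenever } |w|\le j<|u|.$$
The *generic real* $r$ is the union of the first coordinates of the conditions in the generic filter.

The forcing $Q^n$ of [ShSp2] is the suborder consisting of the conditions $(w,\hat A)$. It is dense in $Q$: given $\bar X$, choose an increasing sequence with $A(j)\in X_{j\bmod n}$. Hence the two forcings have the same generic extensions and the same generic real, and Lemmas 1.3 and 1.5–1.7 hold for $Q^n$ as well.

We often use that, given countably many open dense subsets of $R_n$, any $\bar X$ can be shrunk to some $\bar Y\subseteq\bar X$ lying in all of them.

**Notation.** When a finite set $w$ and integers $m_0<m_1<\cdots$ with $w\subseteq m_0$ are being considered, we write
$$M=\{m_j:j<\omega\},\qquad T_j=\{t: w\subseteq t\subseteq w\cup\{m_0,\dots,m_{j-1}\}\}.$$
So $T_j$ has $2^j$ members and is known before $m_j$ is chosen.

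**Lemma 1.2.** *Suppose $\bar X^0\supseteq\bar X^1\supseteq\cdots$ are in $R_n$, $w\subseteq m_0$, $m_0<m_1<\cdots$, and $m_j\in X^j_{j\bmod n}$ for all $j$. Then $(w,\hat M)\le(w,\bar X^0)$. If a generic filter $G$ contains $(w,\hat M)$, then for every $j$,*
$$r\cap m_j\in T_j\quad\text{and}\quad(r\cap m_j,\bar X^j)\in G.$$

PROOF: We have $\hat M\setminus m_j\subseteq\bar X^j$ for every $j$, and the case $j=0$ gives the first assertion. Fix $j$. By density, $G$ contains some $(u,\bar W)\le(w,\hat M)$ with $\max u\ge m_j$ and $\bar W=\bar W\setminus m_j$. Then $r\cap m_j=u\cap m_j\in T_j$ and $(u,\bar W)\le(u\cap m_j,\bar X^j)$. ∎

**Lemma 1.3.** *$Q$ is proper.*

PROOF: Let $N$ be a countable elementary submodel of a large $H(\chi)$, and let $(w,\bar X)\in Q\cap N$. Choose a descending sequence in $R_n\cap N$ which starts with $\bar X$ and meets every dense subset of $R_n$ belonging to $N$. Let $\bar Y\subseteq\bar X$ be a lower bound. We show that $(w,\bar Y)$ is $(N,Q)$-generic.

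Let $D\in N$ be open dense in $Q$, and let $(u,\bar Z)\le(w,\bar Y)$. We may assume $(u,\bar Z)\in D$. Put $U=\{\bar W:(u,\bar W)\in D\}$. The tuples which are in $U$ or have no extension in $U$ form a dense subset of $R_n$ belonging to $N$. So one of them, say $\bar W$, is in $N$ and satisfies $\bar Y\subseteq^*\bar W$. Since $\bar Z\in U$ and $\bar Z\subseteq^*\bar W$, we must have $\bar W\in U$. Thus $(u,\bar W)\in D\cap N$, and this condition is compatible with $(u,\bar Z)$. ∎

**Lemma 1.4.** *For every $(w,\bar X)\in Q$ and every sentence $\varphi$ of the forcing language there is $\bar Y\subseteq\bar X$ such that $(w,\bar Y)$ decides $\varphi$.*

PROOF: For finite $t\subseteq\omega$, let $U_t$ be the set of all $\bar Y$ such that $(t,\bar Y\setminus k)$ decides $\varphi$ for some $k$. This set is open in $R_n$. After shrinking $\bar X$, we may assume for each $t$ that $\bar X$ is in $U_t$ or has no extension in $U_t$. Call $t$ *good* in the first case and *bad* in the second. We have to show that $w$ is good.

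*Claim. If $t$ is bad and $i=|t|\bmod n$, then $t\cup\{m\}$ is bad for all but finitely many $m\in X_i$.*

Otherwise there are an infinite $B\subseteq X_i$ lying above $t$ and integers $k_m$, for $m\in B$, such that all the conditions $(t\cup\{m\},\bar X\setminus k_m)$ decide $\varphi$ in the same way. Say they force $\varphi$. Choose an increasing sequence $A(j)\in X_{j\bmod n}$ such that $A(j)\in B$ and $A(j+1)\ge k_{A(j)}$ whenever $j\equiv i\bmod n$. If $(u,\bar W)\le(t,\hat A)$ and $u\ne t$, then $m=u(|t|)$ belongs to $B$, and
$$(u,\bar W\setminus k_m)\le(t\cup\{m\},\bar X\setminus k_m).$$
So the conditions forcing $\varphi$ are dense below $(t,\hat A)$. Hence $\hat A\in U_t$. As $\hat A\subseteq\bar X$ and $t$ is bad, this is a contradiction, and the Claim is proved.

Now suppose that $w$ is bad. By the Claim we can choose $m_0<m_1<\cdots$ above $w$, with $m_j\in X_{j\bmod n}$, such that $t\cup\{m_j\}$ is bad for every bad $t\in T_j$ with $|t|\equiv j\bmod n$. By induction on $|u|$, the set $u$ is bad whenever $(u,\bar W)\le(w,\hat M)$. Since $\hat M\subseteq\bar X$, no extension of $(w,\hat M)$ decides $\varphi$, which is absurd. ∎

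A forcing has the *Laver property* if the following holds in each of its generic extensions. Whenever $\langle F_j:j<\omega\rangle$ is a ground model sequence of finite sets and $f\in\prod_jF_j$, there is a ground model sequence $\langle S_j:j<\omega\rangle$ with $f(j)\in S_j\subseteq F_j$ and $|S_j|\le2^j$ for all $j$.

**Lemma 1.5.** *$Q$ has the Laver property.*

PROOF: Let $(w,\bar X)$ force $\dot f\in\prod_jF_j$. We construct $\bar X\supseteq\bar X^0\supseteq\bar X^1\supseteq\cdots$ and $m_0<m_1<\cdots$ as in Lemma 1.2. At step $j$, apply Lemma 1.4 finitely many times to get $\bar X^j$ such that $(t,\bar X^j)$ decides "$\dot f(j)=e$" for all $t\in T_j$ and $e\in F_j$. Then choose $m_j\in X^j_{j\bmod n}$ above $w$ and the earlier choices.

Let $S_j$ be the set of $e\in F_j$ such that $(t,\bar X^j)\Vdash\dot f(j)=e$ for some $t\in T_j$. Then $|S_j|\le 2^j$. By Lemma 1.2, $(w,\hat M)$ forces $\dot f(j)\in S_j$ for all $j$. ∎

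**Lemma 1.6.** *Let $r$ be the generic real of a $Q$-generic filter over $V$.*

(a) *If $D\in V$ is dense in $(R_n)^V$, then $\hat r\subseteq^*\bar X$ for some $\bar X\in D$.*

(b) *If $a_0,\dots,a_n\in V$ are pairwise almost disjoint subsets of $\omega$, then $a_l\cap r$ is finite for some $l\le n$.*

PROOF: (a) Given $(w,\bar Y)$, take $\bar X\in D$ with $\bar X\subseteq^*\bar Y$. Then $(w,\bar X\cap\bar Y)$ extends $(w,\bar Y)$ and forces $\hat r\subseteq^*\bar X$.

(b) It is dense in $R_n$ that each coordinate has infinite intersection with at most one $a_l$. By (a), the same is true of each coordinate of $\hat r$. There are $n$ coordinates, their union is $r$, and there are $n+1$ sets $a_l$. ∎

An *interval partition* is a partition $\Pi$ of $\omega$ into finite intervals. For $a\subseteq\omega$, let $\Pi[a]$ be the union of the intervals of $\Pi$ which meet $a$. Note that $a\subseteq^*b$ implies $\Pi[a]\subseteq^*\Pi[b]$.

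**Lemma 1.7.** *Let $G$ be $Q$-generic over $V$ with generic real $r$, and let $b\in{}^\omega\omega\cap V$. Suppose $y\in V[G]$ is a subset of $\omega$ with $|y\cap r(k)|\le b(k)$ for all $k$. Then $y\subseteq^*\Pi[r]$ for some interval partition $\Pi\in V$.*

PROOF: Take a name $\dot y$ for $y$ such that every condition forces these inequalities. Given any $(w,\bar X)$, we find an extension forcing the conclusion.

By Lemma 1.4, for each finite $t$ and each $l<\omega$, the set of $\bar Y$ such that $(t,\bar Y\setminus k)$ decides "$l\in\dot y$" for some $k$ is open dense in $R_n$. Shrink $\bar X$ so that it lies in all these sets, and put
$$y_t=\{l<\omega:(t,\bar X\setminus k)\Vdash l\in\dot y\text{ for some }k\}.$$
The point is that *$y_t$ is finite*. Indeed, $(t,\bar X\setminus k)$ forces $\dot r(|t|)\ge k$. So if $F\subseteq y_t$ is finite and $k$ is large enough, this condition forces $F\subseteq\dot y\cap\dot r(|t|)$. Therefore $|F|\le b(|t|)$.

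Now choose $0<c_0\le m_0<c_1\le m_1<\cdots$, with $w\subseteq c_0$, as follows. At step $j$, first take $c_j$ so large that $y_t\subseteq c_j$ for all $t\in T_j$. Then take $m_j\in X_{j\bmod n}$ so large that
$$(t,\bar X\setminus m_j)\Vdash\dot y\cap c_j=y_t\qquad\text{for all }t\in T_j.$$
This is possible because only finitely many statements "$l\in\dot y$" have to be decided for finitely many $t$. Let $\Pi$ consist of $[0,c_0)$ and the intervals $[c_j,c_{j+1})$.

By Lemma 1.2, applied with $\bar X^j=\bar X\setminus m_j$, the condition $(w,\hat M)$ extends $(w,\bar X)$, and in any generic extension by a filter containing it we have
$$y\cap c_j=y_{r\cap m_j}\qquad\text{for all }j.$$
If $m_j\notin r$, then $r\cap m_{j+1}=r\cap m_j$, and hence $y\cap c_{j+1}=y\cap c_j$. So whenever $y$ meets $[c_j,c_{j+1})$, the point $m_j$ of this interval belongs to $r$. Thus $y\setminus c_0\subseteq\Pi[r]$. ∎

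## 2. The iteration raises $\mathfrak h(n)$ and keeps $\mathfrak h(n+1)$ small

Let $V$, $P$ and $G$ be as in the Theorem. Write $P_\alpha$ and $G_\alpha$ for the restrictions to the first $\alpha$ stages, and $r_\alpha\in V[G_{\alpha+1}]$ for the generic real added over $V[G_\alpha]$. Since $V\models\mathrm{CH}$ and $Q^n$ is a proper forcing of size $\mathfrak c$, the following standard facts apply. See [Ab] and [Go], in particular [Go, 4.6] for (F3) and [Go, 6.33] or [Sh, Ch. VI] for (F4).

- **(F1)** $P$ is proper and has the $\aleph_2$-chain condition, so it preserves cardinals. CH holds in $V[G_\alpha]$ for every $\alpha<\omega_2$.
- **(F2)** If $\alpha\le\omega_2$ has uncountable cofinality, then every real of $V[G_\alpha]$ belongs to $V[G_\beta]$ for some $\beta<\alpha$.
- **(F3)** For $\alpha<\omega_2$, the quotient $P/G_\alpha$ is equivalent in $V[G_\alpha]$ to a countable support iteration of $Q^n$.
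- **(F4)** A countable support iteration of proper forcings with the Laver property has the Laver property.

**Lemma 2.1.** $V[G]\models\mathfrak h(n)=\omega_2$.

PROOF: By (F1) and (F2), $\mathfrak h(n)\le\mathfrak c\le\omega_2$. Let $D_\nu$, $\nu<\omega_1$, be open dense subsets of $R_n$ in $V[G]$. It suffices to show that every such family has nonempty intersection, because bijections between $\omega$ and the sets $X_i$ identify $R_n$ with its part below any given $\bar X$.

In $V$, fix names $\dot D_\nu$ for these sets which are forced to be open dense. For each $\gamma<\omega_2$, use (F1) to fix $P_\gamma$-names $\sigma^\gamma_\xi$, $\xi<\omega_1$, which are forced to list $(R_n)^{V[G_\gamma]}$. Let $\tau^\gamma_{\xi\nu}$ be a $P$-name for a member of $\dot D_\nu$ below $\sigma^\gamma_\xi$. By the chain condition there is $g(\gamma)<\omega_2$ such that the $\tau^\gamma_{\xi\nu}$, for $\xi,\nu<\omega_1$, can all be taken to be $P_{g(\gamma)}$-names.

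Let $\alpha<\omega_2$ have cofinality $\omega_1$ and be closed under $g$. For each $\nu$, the set
$$\{\tau^\gamma_{\xi\nu}[G_\alpha]:\gamma<\alpha,\ \xi<\omega_1\}$$
belongs to $V[G_\alpha]$ and is contained in $D_\nu$. By (F2) it is dense in $(R_n)^{V[G_\alpha]}$. By Lemma 1.6(a), $\hat r_\alpha\in D_\nu$ for every $\nu$. ∎

From now on we work in $V[G]$.

**Lemma 2.2.** *For every $\alpha<\omega_2$ and $\bar Z\in R_{n+1}$ there is an interval partition $\Pi\in V[G_\alpha]$ such that $\Pi[Z_i]\cap r_\alpha$ is infinite for all $i\le n$.*

PROOF: Write $r=r_\alpha$. Choose an infinite set $x$ such that $x(k)\in Z_{k\bmod(n+1)}$ and $x(k)\ge r(k)$ for all $k$. Then $x\cap r(k)$ belongs to the finite set $F_k=[r(k)]^{\le k}$, and $\langle F_k:k<\omega\rangle\in V[G_{\alpha+1}]$.

By (F3), (F4) and Lemmas 1.3 and 1.5, the forcing $P/G_{\alpha+1}$ has the Laver property. So there is $\langle S_k:k<\omega\rangle\in V[G_{\alpha+1}]$ with $x\cap r(k)\in S_k\subseteq F_k$ and $|S_k|\le2^k$. Put
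$$y=\{l<\omega: l\in\textstyle\bigcup S_k\text{ for every }k\text{ with }l<r(k)\}.$$
Then $y\in V[G_{\alpha+1}]$, $x\subseteq y$, and $|y\cap r(k)|\le k2^k$ for all $k$.

Lemma 1.7, applied over $V[G_\alpha]$, gives $\Pi\in V[G_\alpha]$ with $x\subseteq y\subseteq^*\Pi[r]$. Each $Z_i$ has infinite intersection with $x$, so infinitely many intervals of $\Pi$ meet both $Z_i$ and $r$. ∎

**Definition 2.3.** An interval partition $\Pi$ *separates* $\bar X\in R_{n+1}$ if the sets $\Pi[X_0],\dots,\Pi[X_n]$ are pairwise almost disjoint.

The tuples separated by a given $\Pi$ form an open subset of $R_{n+1}$. This set is also dense: pick points from the coordinates of a given tuple in cyclic order, each from a later interval than the previous one.

**Corollary 2.4.** *For every $\alpha<\omega_2$ and $\bar Z\in R_{n+1}$ there is an interval partition $\Pi\in V[G_\alpha]$ which separates no $\bar X\in R_{n+1}\cap V[G_\alpha]$ with $\bar Z\subseteq^*\bar X$.*

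PROOF: Take $\Pi$ from Lemma 2.2. For any such $\bar X$, the $n+1$ sets $\Pi[X_i]\supseteq^*\Pi[Z_i]$ belong to $V[G_\alpha]$, and each has infinite intersection with $r_\alpha$. By Lemma 1.6(b) they are not pairwise almost disjoint. ∎

**Lemma 2.5.** $V[G]\models\mathfrak h(n+1)=\omega_1$.

PROOF: Suppose $\mathfrak h(n+1)>\omega_1$. For $\beta<\omega_2$, let $E_\beta$ be the set of $\bar X\in R_{n+1}$ which are separated by every interval partition in $V[G_\beta]$. By (F1) there are only $\aleph_1$ such partitions, so $E_\beta$ is open dense.

Let $o(\bar X)$ be the least $\beta$ with $\bar X\in V[G_\beta]$. By (F2), $o(\bar X)<\omega_2$. If $\bar X\in V[G_\beta]$, then $V[G_\beta]$ contains a partition all of whose intervals meet both $X_0$ and $X_1$. Therefore
$$\bar X\in E_\beta\quad\text{implies}\quad o(\bar X)>\beta.\tag{$*$}$$

By recursion on $\xi<\omega_1$, choose a maximal antichain $\mathcal A_\xi$ of $R_{n+1}$ contained in $\bigcap_{\eta<\xi}D_\eta$, and put
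$$D_\xi=\{\bar Y:\ \bar Y\subseteq^*\bar X\text{ and }\bar Y\in E_{o(\bar X)}\text{ for some }\bar X\in\mathcal A_\xi\}.$$
Each $D_\xi$ is open dense, so the recursion can be continued. By our assumption there is $\bar Z\in\bigcap_{\xi<\omega_1}D_\xi$. Let $\bar X^\xi$ be the unique member of $\mathcal A_\xi$ above $\bar Z$, and let $\alpha_\xi=o(\bar X^\xi)$.

If $\eta<\xi$, then $\bar X^\xi\in D_\eta$. The member of $\mathcal A_\eta$ which witnesses this lies above $\bar Z$, so it is $\bar X^\eta$. Hence $\bar X^\xi\in E_{\alpha_\eta}$. By $(*)$ the ordinals $\alpha_\xi$ are strictly increasing, and so their supremum $\alpha<\omega_2$ has cofinality $\omega_1$.

By (F2), every interval partition $\Pi\in V[G_\alpha]$ belongs to some $V[G_{\alpha_\eta}]$. It then separates $\bar X^{\eta+1}$, which is in $V[G_\alpha]$ and lies above $\bar Z$. This contradicts Corollary 2.4. ∎

Lemmas 2.1 and 2.5 together prove the Theorem.
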